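\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ddbar}{\partial\bar{\partial}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Convolution and the $L^2$-Estimate Property]{A Direct Proof That Convolution Preserves the $L^2$-Estimate Property for $(1,n)$-Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


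\begin{abstract}
We give a short proof of Liu's theorem that convolution preserves the $L^2$-estimate property for $(1,n)$-forms, by splitting the right-hand side of the $\dbar$-equation among the translates of the metric. We also derive Griffiths semi-positivity from the optimal or multiple coarse $L^2$-estimate property, without smoothing the metric, restricting the estimates to lines, or using curvature. For $(n,1)$-forms this second result needs an integrability condition, which we show to be necessary and not automatic.
\end{abstract}

\maketitle

\section{Introduction}

Positivity of a Hermitian metric makes the $\dbar$-equation solvable with $L^2$ estimates \cite{Hor65,Dem}, and many applications require metrics that are not smooth. By a singular Hermitian metric on a holomorphic vector bundle $E$ we mean a measurable field $h$ of Hermitian forms that is finite and positive definite almost everywhere. It is \textit{Griffiths semi-positive} when $|s|^2_{h^*}$, or equivalently $\log|s|^2_{h^*}$, is plurisubharmonic for all local holomorphic sections $s$ of $E^*$ \cite{BP08,Rau15}.

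The converse $L^2$ theory recovers positivity from the estimates. It starts with a one-variable result of Berndtsson \cite{Ber98} and was developed by Deng, Ning, Wang, Zhang and Zhou \cite{DWZZ,DNW21,DNWZ23} and by Hosono--Inayama \cite{HI}. We use the conditions in the form given by Liu \cite{Liu}.

\begin{definition}\label{def}
Let $h$ be a singular Hermitian metric on $E=D\times\CC^r$, where $D\subset\CC^n$ is open. Consider a Stein domain $U\Subset D$ carrying a complete K\"ahler metric $\omega$ and a smooth strictly plurisubharmonic function $\phi$, and put $B=[i\ddbar\phi\otimes\mathrm{Id}_E,\Lambda_\omega]$. The metric $h$ has the \textbf{coarse $L^2$-estimate property with constant $C$ for $(p,q)$-forms} if, for all such data, each measurable $\dbar$-closed $E$-valued $(p,q)$-form $f$ on $U$ can be written as $f=\dbar u$ with
\begin{equation}\label{eq:def}
\int_U|u|^2_{\omega,h}e^{-\phi}\,dV_\omega\le C\int_U\langle B^{-1}f,f\rangle_{\omega,h}e^{-\phi}\,dV_\omega,
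\end{equation}
provided the last integral is finite. The \textbf{optimal} property is the case $C=1$. The \textbf{multiple coarse} property means that each $h^{\otimes m}$, $m\geq 1$, has the coarse property with a constant $C_m$, and $C_m^{1/m}\to1$. On a manifold, these conditions are imposed in coordinate charts over which $E$ is trivial.
\end{definition}

A metric is \textit{lower semi-continuous} if it is locally an increasing limit of continuous Hermitian metrics. A function $w$ is \textit{strongly upper semi-continuous} if $w(x)=\limsup_{z\to x,\,z\notin S}w(z)$ for all points $x$ and all null sets $S$. Plurisubharmonic functions have this property. Liu combined questions of Deng--Ning--Wang \cite{DNW21} and Inayama \cite{Ina22} into the following one.

\begin{ques}[{\cite[Question 1.3]{Liu}}]\label{ques}
Let $h$ be lower semi-continuous, with $|s|^2_{h^*}$ strongly upper semi-continuous for all local holomorphic sections $s$ of $E^*$. Does the optimal or multiple coarse property, for $(1,n)$-forms or for $(n,1)$-forms, force $h$ to be Griffiths semi-positive?
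\end{ques}

Our first aim is a simpler proof of the main theorem of \cite{Liu}.

\begin{theorem}[{\cite[Theorem 1.4]{Liu}}]\label{thmA}
Suppose that a lower semi-continuous Hermitian metric $h$ on a holomorphic vector bundle has the coarse $L^2$-estimate property with constant $C$ for $(1,n)$-forms. Then near every point there are smooth Hermitian metrics $h_\delta$ with the same property and the same constant $C$, such that $h_\delta^*\to h^*$ in $L^1_\loc$. Moreover, $h_\delta\to h$ in $L^1_\loc$ wherever $h$ is locally integrable.
\end{theorem}

\begin{remark}
As in \cite{Liu}, $h_\delta$ is the Berndtsson--P\u{a}un regularization \cite{BP08}, and we owe to \cite{Liu} the idea of averaging, over translations, quantities that are linear in $h^{-1}$. The proof there derives a Bochner-type inequality for the Hilbert adjoint of $\dbar$, compares the adjoints for $h$ and $h_\delta$, averages, extends the result by the Andreotti--Vesentini density lemma, and then runs H\"ormander's existence argument. Liu--Zhang \cite{LZ} and Matsumura \cite{Mat} also average an a priori inequality. We split the form $f$ instead and apply the hypothesis to each piece. This removes the a priori inequality, the comparison of adjoints and the density lemma.
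\end{remark}

Our second aim is to treat Question \ref{ques} directly. Call $h$ \textit{generically integrable} if almost every point has a neighborhood on which the entries of $h$ are integrable.

\begin{theorem}[{cf.\ \cite[Theorem 1.7]{Liu}}]\label{thmB}
Let $h$ satisfy the semi-continuity assumptions of Question \ref{ques}. Then $h$ is Griffiths semi-positive in each of the following cases:
\begin{enumerate}
\item[(a)] $h$ has the optimal or the multiple coarse property for $(1,n)$-forms;
\item[(b)] $h$ has the optimal property for $(n,1)$-forms and is generically integrable;
\item[(c)] $h$ has the multiple coarse property for $(n,1)$-forms and every $h^{\otimes m}$ is generically integrable.
\end{enumerate}
\end{theorem}

The integrability conditions in (b) and (c) are absent from the statement of \cite[Theorem 1.7]{Liu}. Its proof uses them tacitly: the analytic set where the metric fails to be locally integrable is discarded, although it may be the whole domain. In fact \emph{the $(n,1)$ statement without any integrability condition is false for $n\ge2$} (Proposition \ref{prop:ex}). On the other hand, every Griffiths semi-positive metric satisfies these conditions (Proposition \ref{prop:nec}). Thus Theorem \ref{thmB} covers exactly the metrics for which the answer to Question \ref{ques} is yes.

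\begin{remark}
\begin{enumerate}
\item The route to positivity in \cite{Liu} uses a differentiation theorem for slices, coherence of multiplier sheaves, two restriction theorems, Theorem \ref{thmA}, and the smooth case from \cite{DNWZ23}. Under somewhat different hypotheses, continuous metrics are treated by an extension theorem in \cite{LiuExt}, and continuous weights by restriction and convolution in \cite{Zha}. The shortest related argument we know is that of Matsumura \cite{Mat}. It assumes optimal estimates for $(n,n)$-forms, and uses convolution, the Bochner formula and Gaussian localization. We need none of these tools. Theorem \ref{thmB} follows by inserting two test sections into one inequality (Lemma \ref{lem:key}).

\item That inequality is a one-directional version of the dual inequalities in \cite{Liu,Mat,Zha}, and rests on the same duality. Forms depending on fewer variables already occur in the restriction arguments of \cite{LXYZ,Liu}, and the freedom to vary $\omega$ is exploited in \cite{Mat,LZ}. The new step is to glue solutions on disjoint tubes, instead of shrinking one tube to a line.

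\item In the optimal case we take $e^{-\phi}$ to be the standard bump function, and the inequality then says that a mollification of $|s|^2_{h^*}$ is subharmonic in one direction. Test sections containing the factor $e^{-\phi}$ appear in \cite{Mat,Zha}, but there they also contain the metric, which must therefore be smoothed first. Our computation is akin to the proof of Pr\'ekopa's theorem by Brascamp--Lieb \cite{BL76}. In the multiple coarse case we adapt the passage to high powers from \cite{Ber98} and \cite{DWZZ}.
\end{enumerate}
\end{remark}

Section \ref{s:pre} fixes notation and proves the one-directional inequality. Section \ref{s:conv} proves Theorem \ref{thmA} and uses only \S\ref{ss:not}. Section \ref{s:ans}, which is independent of Section \ref{s:conv}, proves Theorem \ref{thmB} and examines the integrability conditions.

\section{Preliminaries}\label{s:pre}

\subsection{Notation}\label{ss:not}

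Both theorems are local, so let $E=D\times\CC^r$ and let $h$ be lower semi-continuous. We regard $h$ as a matrix, with $|v|_h^2=\bar v^Thv$, and set $H=h^{-1}$. The pairing of $E^*$ with $E$ is $\sigma\cdot v=\sigma^Tv$, so that $|\sigma|^2_{h^*}=\sigma\cdot H\bar\sigma$. Lower semi-continuity is used only through the fact that $H$ is locally bounded. In particular, forms that are locally square integrable for $h$ lie in $L^2_\loc$, and $\dbar$ acts on them in the sense of distributions.

Suppose that $\omega=i\sum c_k\,dz_k\wedge d\bar z_k$ and $i\ddbar\phi=i\sum\gamma_k\,dz_k\wedge d\bar z_k$ at a point. Write $dz=dz_1\wedge\dots\wedge dz_n$. Then \cite[Chapter VI, \S5]{Dem}
\begin{equation}\label{eq:B}
B(dz_k\wedge d\bar z)=\frac{\gamma_k}{c_k}\,dz_k\wedge d\bar z,\qquad
B(d\bar z_k\wedge dz)=\frac{\gamma_k}{c_k}\,d\bar z_k\wedge dz.
\end{equation}
So $B$ is positive definite in bidegrees $(1,n)$ and $(n,1)$. It commutes with matrices acting on $\CC^r$.

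We write $z=(t,z')$ with $t=z_1$. Subscripts $t,\bar t,\bar z_k$ denote derivatives, and integrals without a specified measure are Lebesgue integrals. Definition \ref{def} is invariant under affine changes of coordinates and passes to open subsets of $D$.

\subsection{An inequality in one complex direction}

\begin{lemma}\label{lem:key}
Suppose that $h$ has the coarse property with constant $C$ for $(1,n)$-forms, or that it has this property for $(n,1)$-forms and is generically integrable. Let $P=\Delta\times Q\Subset D$ be a polydisc, with $\Delta$ a disc in the $t$-plane, and let $\phi=\phi(t)$ be a smooth real function on $\Delta$ with $\phi_{t\bar t}>0$. Then
\begin{equation}\label{eq:key}
\int_P\phi_{t\bar t}\,|\sigma|^2_{h^*}e^{\phi}\le C\int_P|\sigma_{\bar t}|^2_{h^*}e^{\phi}
\qquad\text{for all }\sigma\in C_c^\infty(P,E^*).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the Hilbert space of functions $g:P\to\CC^r$ with
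\[
\|g\|^2:=\int_P|g|_h^2\,e^{-\phi}/\phi_{t\bar t}<\infty .
\]
The functional $g\mapsto\int_P\sigma\cdot g$ is the inner product with $\phi_{t\bar t}e^\phi H\bar\sigma\in\mathcal H$. Its squared norm is therefore the left side of \eqref{eq:key}, and it suffices to bound this functional on a dense subspace.

For $\eps>0$ put $\phi_\eps=\phi+\eps|z'|^2$. Let $\omega=i\sum c_k\,dz_k\wedge d\bar z_k$ be the product of the Poincar\'e metrics of the factors of $P$, with the last $n-1$ of them multiplied by $1/\eps$. We claim that for $g$ in a dense subspace, independent of $\eps$, there are $u_1,\dots,u_n:P\to\CC^r$ with
\begin{equation}\label{eq:div}
\sum_k\frac{\partial u_k}{\partial\bar z_k}=g,\qquad
\int_P\sum_k\frac{c_k}{c_1}|u_k|_h^2\,e^{-\phi_\eps}\le C\|g\|^2 .
\end{equation}
Granting this, integration by parts and the Cauchy--Schwarz inequality give
\[
\Big|\int_P\sigma\cdot g\Big|^2\le C\|g\|^2\int_P\sum_k\frac{c_1}{c_k}|\sigma_{\bar z_k}|^2_{h^*}e^{\phi_\eps}.
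\]
For $k\ge2$ we have $c_1/c_k=O(\eps)$ on the support of $\sigma$, so \eqref{eq:key} follows as $\eps\to0$. It remains to prove the claim.

\smallskip
\textit{The case of $(1,n)$-forms.} For any $g\in\mathcal H$, solve $\dbar u=g\,dz_1\wedge d\bar z$ with the data $(P,\omega,\phi_\eps)$. Let $(-1)^ku_k$ be the coefficient of $dz_1\wedge\bigwedge_{j\ne k}d\bar z_j$ in $u$. Drop the other coefficients from the left side of \eqref{eq:def}. By \eqref{eq:B} and $\phi_\eps\ge\phi$, what remains gives \eqref{eq:div}.

\smallskip
\textit{The case of $(n,1)$-forms, $n\ge 2$.} Let $\Omega\subset P$ be an open set of full measure on which $h$ is locally integrable. Consider step functions, meaning finite combinations, with coefficients in $\CC^r$, of indicators of dyadic cubes relatively compact in $\Omega$. They are dense in $\mathcal H$. Indeed, if $g$ is orthogonal to them, then $hg\,e^{-\phi}/\phi_{t\bar t}\in L^1_\loc(\Omega)$ has integral zero over each such cube, so $g=0$.

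Let $g$ be a step function, and subdivide its cubes to a common size. Then $g$ vanishes almost everywhere outside finitely many disjoint tubes $\Delta\times Q_j$, with $Q_j\subset Q$ open cubes, and on each tube $g$ depends only on $t$. Hence $g\,d\bar z_1\wedge dz$ is $\dbar$-closed on each tube. Apply the hypothesis there, with the weight $\phi_\eps$ and the product of the Poincar\'e metrics of the planar factors of the tube. By \eqref{eq:B} we obtain $v_j$ with
\[
\frac{\partial v_j}{\partial\bar t}=g\ \text{ on }\Delta\times Q_j,\qquad
\int_{\Delta\times Q_j}|v_j|^2_h\,e^{-\phi_\eps}\le C\int_{\Delta\times Q_j}|g|^2_h\,e^{-\phi}/\phi_{t\bar t}.
\]
Set $u_1=v_j$ on $\Delta\times Q_j$ and $u_1=0$ elsewhere. Then $\partial u_1/\partial\bar t=g$ on all of $P$, because no derivative is taken in $z'$: multiply a test function by cut-offs in $z'$ that increase to the indicator of $Q_j$, and use dominated convergence. Thus \eqref{eq:div} holds with $u_2=\dots=u_n=0$.
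\end{proof}

\section{Stability of the estimate for $(1,n)$-forms under convolution}\label{s:conv}

Let $\rho_\delta\geq 0$ be a standard mollifier supported in $\{|y|\le\delta\}$, and let $\mu$ be the probability measure with density $\rho_\delta$. On $D_\delta=\{z\in D:\operatorname{dist}(z,\partial D)>\delta\}$ put
\[
h^y(z)=h(z-y),\qquad H^y=(h^y)^{-1},\qquad H_\delta=\int H^y\,d\mu(y),\qquad h_\delta=H_\delta^{-1}.
\]
The matrices $H_\delta$ and $h_\delta$ are smooth and positive definite.

\begin{theorem}[=Theorem \ref{thmA}]
If $h$ has the coarse property with constant $C$ for $(1,n)$-forms on $D$, then so does $h_\delta$ on $D_\delta$. As $\delta\to0$, we have $H_\delta\to H$ in $L^1_\loc$, and $h_\delta\to h$ in $L^1_\loc$ wherever $h$ is locally integrable.
\end{theorem}

\begin{proof}
Fix data $(U,\omega,\phi)$ with $U\Subset D_\delta$. Using the standard metric of $\CC^r$, write
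\[
(\alpha,\beta)=\int_U\langle\alpha,\beta\rangle_\omega\,e^{-\phi}\,dV_\omega,\qquad \|\alpha\|_M^2=(M\alpha,\alpha)
\]
for a positive matrix function $M$. Let $\vartheta$ be the formal adjoint of $\dbar$ for $(\cdot,\cdot)$. It does not involve $h$.

Let $f$ be a $(1,n)$-form with $A:=\|B^{-1/2}f\|^2_{h_\delta}<\infty$. Put $g=h_\delta f$ and
\[
f^y=H^yg,\qquad A(y)=\|B^{-1/2}f^y\|^2_{h^y}=\|B^{-1/2}g\|^2_{H^y}.
\]
Both expressions are linear in $H^y$, so
\[
\int f^y\,d\mu(y)=f,\qquad\int A(y)\,d\mu(y)=A.
\]
Each $f^y$ is $\dbar$-closed for degree reasons, and $A(y)<\infty$ for $\mu$-almost every $y$. For such $y$, the hypothesis applied on $U-y\Subset D$ gives $u^y$ on $U$ with $\dbar u^y=f^y$ and $\|u^y\|^2_{h^y}\le CA(y)$. Hence every smooth compactly supported $(1,n)$-form $\eta$ on $U$ satisfies
\[
|(f^y,\eta)|=|(u^y,\vartheta\eta)|\le\sqrt{CA(y)}\;\|\vartheta\eta\|_{H^y}.
\]
Integrate the two outer terms in $y$. By Fubini's theorem and the Cauchy--Schwarz inequality,
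\[
|(f,\eta)|\le\sqrt{CA}\;\|\vartheta\eta\|_{H_\delta}.
\]
The Riesz theorem, applied in the $\|\cdot\|_{H_\delta}$-closure of the forms $\vartheta\eta$, gives $v$ with $\|v\|^2_{H_\delta}\le CA$ and $(f,\eta)=(H_\delta v,\vartheta\eta)$ for all $\eta$. Thus $u=H_\delta v$ satisfies $\dbar u=f$ and $\|u\|^2_{h_\delta}=\|v\|^2_{H_\delta}\le CA$. This is \eqref{eq:def} for $h_\delta$.

Finally, $H_\delta=H*\rho_\delta$ tends to $H$ in $L^1_\loc$ and almost everywhere, so $h_\delta\to h$ almost everywhere. Where $h$ is locally integrable, convexity of matrix inversion gives $0\le h_\delta\le h*\rho_\delta$. These majorants converge in $L^1_\loc$, so $h_\delta\to h$ in $L^1_\loc$ by the generalized dominated convergence theorem.
\end{proof}

\begin{remark}
Among all decompositions $f=\int f^y\,d\mu$, the one above minimizes $\int|f^y|^2_{h^y}\,d\mu$. This is the classical variational description of the harmonic mean of positive matrices (cf.\ \cite{AD69}). One may think of the solution as $\int u^y\,d\mu$. The test forms only spare us from choosing $u^y$ measurably in $y$.
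\end{remark}

\section{Answer to Question \ref{ques}}\label{s:ans}

We use two textbook facts.
\begin{enumerate}
\item[(F1)] A real locally integrable function $w$ with $i\ddbar w\ge0$ in the sense of distributions agrees almost everywhere with a plurisubharmonic function \cite[Chapter I, \S5]{Dem}.
\item[(F2)] An upper semi-continuous function $v$ on an open subset of $\CC$ is subharmonic (the constant $-\infty$ being allowed) if, for all closed discs $K$ in that set and all polynomials $p$, the inequality $v\le\re p$ on $\partial K$ implies $v\le\re p$ on $K$ \cite[Theorem 1.6.3]{Hor90}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $s$ be a local holomorphic section of $E^*$. Shrink $D$ so that $s$ is defined on $D$, and put $w=|s|^2_{h^*}$. We must show that $w$ is plurisubharmonic.

\smallskip
\textit{The optimal case.} Here Lemma \ref{lem:key} holds with $C=1$. On the unit polydisc $P=\Delta\times Q$ put
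\[
\phi(t)=\frac1{1-|t|^2},\qquad\kappa(z)=e^{-\phi(t)}\,b(z')^2,
\]
where $b\in C_c^\infty(Q)$ is real and $\int\kappa=1$. Then $\phi_{t\bar t}>0$, and $\kappa$, extended by zero, is a smooth mollifier.

Suppose first that $P\Subset D$. Inserting $\sigma=e^{-\phi}b\,s$ into \eqref{eq:key} gives
\begin{equation}\label{eq:bump}
0\le\int_P\big(|\phi_t|^2-\phi_{t\bar t}\big)\kappa\,w=\int_P\kappa_{t\bar t}\,w .
\end{equation}
To justify this choice, apply \eqref{eq:key} to the compactly supported sections $\theta(\phi-j)\sigma$, where $\theta$ is smooth, equals $1$ on $(-\infty,0]$ and vanishes on $[1,\infty)$. Then let $j\to\infty$. Dominated convergence applies because $|\phi_t|^2\kappa$ and $\phi_{t\bar t}\kappa$ are bounded.

By affine invariance, \eqref{eq:bump} holds with $w(x+\delta\,\cdot)$ in place of $w$ whenever $x+\delta P\Subset D$. This says that the mollification
\[
w_\delta(x)=\int w(x+\delta\,\cdot)\,\kappa
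\]
satisfies $(w_\delta)_{t\bar t}\ge0$. Letting $\delta\to0$, we get $w_{t\bar t}\ge0$ as a distribution. The direction of the $t$-axis is arbitrary, so $i\ddbar w\ge0$. By (F1), $w$ agrees almost everywhere with a plurisubharmonic function. Both functions are strongly upper semi-continuous, so they agree everywhere.

\smallskip
\textit{The multiple coarse case.} Here Lemma \ref{lem:key} holds for $h^{\otimes m}$ with constant $C_m$. Let $K\subset D$ be a closed disc in a complex line, say $K=\{|t|\le1,\ z'=0\}$, with boundary circle $\partial K$. Let $M>\max_{\partial K}w$. By upper semi-continuity there is a polydisc $P$ with $K\subset P\Subset D$ and $w<M$ on $P\cap\{|t|\ge1\}$. Choose $\chi=a(t)b(z')\in C_c^\infty(P)$ with $a=1$ for $|t|\le1$ and $b(0)=1$. Then $w<M$ wherever $\chi_{\bar t}\neq0$. Inserting $\sigma=\chi\,s^{\otimes m}$ and $\phi=|t|^2$ into \eqref{eq:key} gives
\[
\int_P|\chi|^2\,w^m\,e^{|t|^2}\le C_mM^m\int_P|\chi_{\bar t}|^2e^{|t|^2}.
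\]
Take $m$-th roots and let $m\to\infty$. We find that $w\le M$ almost everywhere on the neighborhood $\{\chi\ne0\}$ of $K$. By strong upper semi-continuity, $w\le M$ on $K$. Hence $\max_Kw\le\max_{\partial K}w$.

The same conclusion holds for the section $e^{-p(t)/2}s$, for any polynomial $p$. By (F2), $\log w$ is subharmonic on every complex line. So $\log w$ is plurisubharmonic, and so is $w$.
\end{proof}

The last two propositions are not needed for the proofs above. They show that the integrability conditions in Theorem \ref{thmB} exclude no Griffiths semi-positive metric and cannot simply be omitted.

\begin{proposition}\label{prop:nec}
If $h$ is Griffiths semi-positive, then every $h^{\otimes m}$ is generically integrable.
\end{proposition}

\begin{proof}
The function $\psi=\log\det H$ is plurisubharmonic \cite[Proposition 1.3]{Rau15} and finite almost everywhere. Since $H$ is locally bounded, Cramer's rule shows that the entries of $h^{\otimes m}$ are locally $O(e^{-m\psi})$. By Skoda's theorem \cite{Sko72}, $e^{-m\psi}$ is integrable near each point where the Lelong number of $\psi$ vanishes. This includes every point where $\psi$ is finite.
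\end{proof}

\begin{proposition}\label{prop:ex}
Let $D\subset\CC^n$ be a domain, with $n\ge2$. There is a metric $h$ on $D\times\CC$ that satisfies the semi-continuity assumptions of Question \ref{ques} and has both the optimal and the multiple coarse property for $(n,1)$-forms, but is not Griffiths semi-positive.
\end{proposition}

\begin{proof}
Enumerate the rationals as $q_1,q_2,\dots$, and put
\[
a(x)=\sum_{k\geq 1}2^{-k}|x-q_k|^{-1/2},\qquad H_0(z)=\Big(1+\sum_{j=1}^na(\re z_j)^2\Big)^{-1}.
\]
The function $a$ is lower semi-continuous and locally integrable on $\mathbb R$. So $H_0:D\to[0,1]$ is upper semi-continuous and positive almost everywhere. Let $H(z)$ be the infimum, over neighborhoods of $z$, of the essential supremum of $H_0$. Then $H$ is upper semi-continuous and $H\le H_0$. Using a countable base of neighborhoods, we also get $H\ge H_0$ almost everywhere. Thus $H$ is its own essential upper limit, and so it is strongly upper semi-continuous. The same is then true of $|s|^2H$ for every holomorphic function $s$.

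The metric $h=1/H\ge1$ is lower semi-continuous and finite almost everywhere. It is not Griffiths semi-positive, since $\log H\not\equiv-\infty$ equals $-\infty$ on open pieces of the real hyperplanes $\{\re z_1=q_k\}$, and these are not pluripolar.

Now let $f=\sum f_j\,d\bar z_j\wedge dz$ be $\dbar$-closed on some $U$, and suppose that the right side of \eqref{eq:def} is finite for some power $h^m$. We show that $f=0$, so that all the required estimates hold with $u=0$ and $C=1$. Since $h^m\ge h$, each function $|f_j|^2/|\re z_l-q_k|$ is locally integrable.

Fix $j$. As $n\ge2$, after permuting the coordinates we may assume $j\ne1$. For a polydisc $\Delta\times Q\Subset U$ and $b\in C_c^\infty(Q)$, put $G(t)=\int_Qf_j(t,\cdot)\,b$. From $\dbar f=0$ we get
\[
G_{\bar t}=-\int_Qf_1(t,\cdot)\,b_{\bar z_j}\in L^2(\Delta).
\]
By ellipticity, $G\in W^{1,2}_\loc(\Delta)$. So $G$ has a representative that is continuous on almost every horizontal line. By the Cauchy--Schwarz inequality, $|G|^2/|\re t-q_k|$ is integrable on $\Delta$ for every $k$. Hence, on almost every horizontal line, $G$ vanishes at all points with rational real part, and therefore identically. Since $b$ and the polydisc are arbitrary, $f_j=0$.
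\end{proof}

\end{document}
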